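\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\J}{\mathsf{J}}
\begin{document}

\begin{center}
{\Large\bf Rigidity and one-loop exactness of the effective Lagrangians
of $(0+1)$ and $(1+1)$ gauge theories with eight supercharges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a non-renormalization theorem for the two-derivative Coulomb
branch Lagrangians of gauge theories with eight supercharges in $(0+1)$
and $(1+1)$ dimensions. It covers any gauge group and any matter
representation, and it assumes no off-shell formulation. We first show
that on-shell supersymmetry, $SU(2)_R$ invariance and the weak coupling
limit force the effective theory to be a Diaconescu--Entin model in
$(0+1)$ dimensions and a twisted $\sigma$ model in $(1+1)$ dimensions.
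Rotational invariance then excludes every correction beyond one loop,
perturbative or not. For pure Yang--Mills theory this proves that
Smilga's sums over roots are exact, and that they have no smooth complete
extension with the same symmetries.
\end{abstract}

\section{Introduction.}

Eight supercharges strongly restrict the low energy dynamics of a gauge
theory. In four and three dimensions, the perturbative corrections to the
Coulomb branch metric stop at one loop, but there are instanton
corrections \cite{SW}. In lower dimensions the one-loop answer is
expected to be the whole answer.

For gauge groups of rank one, this was argued by Diaconescu and Entin in
quantum mechanics (QM) \cite{DE} and by Diaconescu and Seiberg in $(1+1)$
dimensions \cite{DS}. Smilga \cite{Sm} wrote down the Lagrangians of pure
supersymmetric Yang--Mills (SYM) theory for all simple groups. His result
is as follows. Put $d=5$ in $(0+1)$ and $d=4$ in $(1+1)$ dimensions. The
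moduli are the Cartan components $A^a_I$, with $a=1,\dots,r$ and
$I=1,\dots,d$. Up to the overall factor $1/g^2$, the metric is
$h^{\rm 1\,loop}_{ab}(A)\,dA^a_I\,dA^b_I$, where
\begin{equation}\label{oneloop}
h^{\rm 1\,loop}_{ab}(A)=\delta_{ab}+\kappa_d\,g^2\left[
\sum_\beta\frac{\beta_a\beta_b}{|\beta(A)|^{d-2}}
-\sum_\alpha\frac{\alpha_a\alpha_b}{|\alpha(A)|^{d-2}}\right],
\qquad \kappa_5=\frac12,\quad\kappa_4=\frac1{2\pi}.
\end{equation}
Here $\alpha$ runs over all roots, positive and negative. We have added
massless hypermultiplets, whose nonzero weights $\beta$ are counted with
multiplicity. At one loop, (\ref{oneloop}) follows from the rank one
coefficients of \cite{Sm}, because the fluctuation determinant is a
product over roots and weights.

The case for the exactness of (\ref{oneloop}) has two gaps.

First, the existing arguments assume that the effective theory is built
from particular linear superfields. Ref.~\cite{DE} states this
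reservation explicitly. In $(1+1)$ dimensions there are certainly other
$(4,4)$ models, in which the left and right complex structures do not
commute \cite{Iv}. One needs a reason why quantum corrections do not lead
to them.

Second, the rank one argument rests on the fact that an invariant
harmonic function of one vector is $c_0+c_1|A|^{2-d}$. At higher rank
there are many invariants, and higher loops couple different roots. In
\cite{Sm} the sum over roots was obtained by matching to $SU(2)$ near
each root, without a proof of uniqueness. Ivanov and Smilga \cite{IS}
later found the complete superfield constraints for any $r$ and
conjectured the form of their general solution. Exactness at higher rank
is also asserted in \cite{AB}. We know of no proof of it, even within the
superfield ansatz.

We close both gaps. As in the work of Paban, Sethi and Stern on sixteen
supercharges \cite{PSS}, we treat the effective Lagrangian classically
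and allow its supersymmetry transformations to be corrected. Our
assumptions on its two-derivative part are the
following.\footnote{Fayet--Iliopoulos and $\theta$ terms are absent.
Neutral hypermultiplets, if any, are set to zero. This is consistent,
since changing the sign of all hypermultiplets is a symmetry. Eight real
supercharges are called ${\cal N}=4$ in \cite{Sm}.}
\begin{enumerate}
\item[(i)] It is a $\sigma$ model, with no potential or magnetic term, on
a connected Riemannian manifold $(M,G)$ of dimension $dr$, with $8r$ real
fermions. It has eight supersymmetries, which close on translations on
shell. It also has an $SU(2)_R$ symmetry, under which the bosons are
singlets and the fermions and supercharges are doublets.
\item[(ii)] It approaches the theory of $r$ free vector multiplets far
along the valley. Precisely, $M$ contains the part $\rho=|A|>\rho_0$ of
some open cone in ${\mathbb R}^{dr}$, on which no $\alpha(A)$ or
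$\beta(A)$ vanishes. There the metric and the coefficients of the momenta
in the supercharges differ from their free values by $O(\rho^{-\sigma})$
for some $\sigma>0$. Each derivative improves this by a factor $1/\rho$.
\item[(iii)] It has a $Spin(d)$ symmetry, which rotates the supercharges
as spinors and, in the cone, the $A^a$ as vectors. The leading correction
in the cone is the one-loop one:
$G=h^{\rm 1\,loop}_{ab}dA^a_IdA^b_I+o(\rho^{2-d})$, and this estimate may
be differentiated twice.
\end{enumerate}
The remainder in (iii) may contain any higher loop or nonperturbative
terms. We write $\partial_{aI}=\partial/\partial x^a_I$.

\medskip\noindent{\bf Theorem 1.} {\it Assume (i) and (ii). Near every
point of $M$ there are coordinates $x^a_I$ in which
$G=h_{ab}(x)\,dx^a_I\,dx^b_I$ and
\begin{equation}\label{constr}
\partial_{cI}h_{ab}=\partial_{aI}h_{cb},\qquad
\partial_{cI}\partial_{lI}h_{ab}=0 .
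\end{equation}
In these coordinates $h_{ab}$ determines the supercharges and the entire
Lagrangian, through Eqs.~(\ref{Qfinal}) and (\ref{torsion}) below.}

\medskip\noindent{\bf Theorem 2.} {\it Assume (i)--(iii). Then the
coordinates can be chosen so that $h_{ab}(x)=h^{\rm 1\,loop}_{ab}(x)$
exactly, throughout $M$.}

\medskip
Section 2 treats QM. Section 3 treats $(1+1)$ dimensions, where one
further argument is needed. Section 4 draws some consequences.

\section{The QM Lagrangians}

We start with conventions. Let $S={\mathbb C}^4$ be the spinor space of
$Spin(5)$, with its antisymmetric form $\la\,,\ra$. The Dirac matrices
obey $\la\gamma_I\xi,\eta\ra=\la\xi,\gamma_I\eta\ra$, so that
$\la\xi,\gamma_I\eta\ra$ is antisymmetric too. The spinors $\xi,\eta$ are
commuting, and $\hat k=k_I\gamma_I$. Most of this section will be used
again with $I=1,\dots,4$. We therefore keep $d$ general except in the
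proof of (\ref{standard}).

For $\xi\ne0$ put $N_\xi=\{k\in{\mathbb C}^d:\hat k\xi=0\}$. This space
is null, since $\hat k^2=k^2$. The map $k\mapsto\hat k\xi$ takes values
in the three-dimensional space $\xi^\perp$. For $d=5$ it follows that
$N_\xi$ is a plane and that the map is onto $\xi^\perp$. For $d=4$ and
non-chiral $\xi$, $N_\xi$ is a line and the map is again onto. By
rotational covariance, all null planes ($d=5$) and all null lines ($d=4$)
arise in this way.

\paragraph{The supercharges.}
The supercharges $Q^i_\xi$ of a $\sigma$ model have the form
$\psi p+\psi^3$. Their Poisson brackets are
\begin{equation}\label{algebra}
\{Q^i_\xi,Q^j_\eta\}\ \propto\ \epsilon^{ij}\la\xi,\eta\ra\,{\cal H},
\end{equation}
where $i,j=\pm$ are $SU(2)_R$ indices. The fermions of isospin $+\frac12$
form a vector $\lambda$ in a symplectic space $E={\mathbb C}^{4r}$. The
fermions of isospin $-\frac12$ are their canonical momenta $\pi$. Isospin
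counting gives
\begin{equation}\label{Qplus}
Q^+_\xi=\la e(p)\xi,\lambda\ra_E+(\lambda\lambda\pi\ \hbox{terms}).
\end{equation}
The map $e(p):S\to E$ is linear in $p$, and we call it the {\it symbol}.
Reality of the supercharges makes it a quaternionic linear map
${\mathbb H}^2\to{\mathbb H}^{2r}$. The $p^2$ terms of (\ref{algebra})
say that
\begin{equation}\label{clifford}
e(p)^\dagger e(p)=G^{\mu\nu}p_\mu p_\nu\cdot 1 .
\end{equation}

Since (\ref{Qplus}) is linear in the momenta $(p,\pi)$, it generates an
odd vector field $D_\xi$ on the space of the bosons and the $\lambda$'s.
The raising operator of $SU(2)_R$ is proportional to
$\Omega=\la\lambda,\lambda\ra_E$, and it commutes with $Q^+_\xi$. Hence
\begin{equation}\label{basic}
D_\xi^2=0,\qquad D_\xi\Omega=0 .
\end{equation}
This is analogous to Verbitsky's description of HKT geometry \cite{Ve}.
The pair $(D_\xi,\Omega)$ determines the model. Indeed, the lowering
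operator is the inverse form evaluated on $\pi$, it produces $Q^-_\xi$
from $Q^+_\xi$, and (\ref{algebra}) then gives ${\cal H}$.

\paragraph{The symbol cannot be deformed.}
For free vector multiplets, $E$ is a sum of $r$ copies of $S$, and
\begin{equation}\label{standard}
e(p)\xi=(\hat p_1\xi,\dots,\hat p_r\xi),\qquad \hat p_a=p_{aI}\gamma_I .
\end{equation}
We show that for $d=5$ the symbol has this form at every point of $M$, in
suitable orthonormal frames for the bosons and the fermions.

Write an infinitesimal variation of (\ref{standard}) as
$\delta e_a=s_a+v_{aI}\gamma_I+\frac12w_{aIJ}\gamma_{IJ}$, with real
coefficients linear in $p$. Linearizing (\ref{clifford}) in an
orthonormal frame gives
\begin{equation}\label{lin}
p_{aI}v_{aI}=0,\qquad s_ap_{aJ}+p_{aI}w_{aIJ}=0 .
\end{equation}
Put $s_a=s^{ab}_Kp_{bK}$ and
$s_a\delta_{IJ}+w_{aIJ}=t^{ab}_{IJK}p_{bK}$. Then
\[
t^{ab}_{IJK}=-t^{ba}_{KJI},\qquad
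t^{ab}_{IJK}+t^{ab}_{JIK}=2\delta_{IJ}s^{ab}_K .
\]
The part of $t$ symmetric in $ab$ is antisymmetric in $IK$. Symmetrizing
the second equation in $IJK$ gives $s^{(ab)}=0$, so $t^{(ab)}$ is a
3-form. The part antisymmetric in $ab$ is symmetric in $IK$. It is fixed
by $s^{[ab]}$, because a tensor symmetric in $IK$ and antisymmetric in
$IJ$ vanishes.

Now consider the rotation of the fermion frame
\[
\delta e_a=\big(\Lambda^{[ab]}_K\gamma_K+\Lambda^{(ab)}_{KL}\gamma_{KL}
\big)\hat p_b .
\]
It produces an arbitrary $s^{[ab]}_K=\Lambda^{[ab]}_K$ and an arbitrary
3-form $t^{(ab)}$, dual to $\Lambda^{(ab)}_{KL}$. So we can remove $s$
and $w$. By the first equation of (\ref{lin}), the remaining $v$ is a
rotation of the boson frame.

Thus every solution of the linearized equation is tangent to the orbit of
(\ref{standard}) under changes of frames. On a slice transverse to the
orbit, the equation (\ref{clifford}) therefore has injective differential,
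and (\ref{standard}) is an isolated solution. Consequently, all solutions
near the orbit lie on it. The orbit is also compact. The set of points of
$M$ where the symbol has the form (\ref{standard}) is thus open and
closed, and by (ii) it is not empty. It is all of $M$. The adapted frames
can locally be chosen smooth, since the orbit is a homogeneous space.

\paragraph{Flat coordinates.}
Let $\theta^a_I$ be an adapted coframe. On functions of the bosons,
$D_\xi$ acts as $\lambda^Be_B$, the vector field with components
$\theta^a_I=\la\xi,\gamma_I\lambda^a\ra$. The first equation of
(\ref{basic}) gives
\[
\tfrac12\lambda^B\lambda^C[e_B,e_C]=-(D_\xi\lambda^B)\,e_B .
\]
So the complex distribution spanned by the $e_B$ is closed under
commutators. This distribution is ${\mathbb C}^r\otimes N_\xi^\perp$, and
it is annihilated by the forms $k_I\theta^a_I$ with $k\in N_\xi$.

Fix $a,b,c$ and let $T_{IJK}$ be the component of $d\theta^a_I$ along the
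frame vectors $(bJ)$ and $(cK)$. By the Frobenius condition,
\begin{equation}\label{frob}
T(k,v,w)=0\qquad\hbox{for }k\in N_\xi,\quad v,w\in N_\xi^\perp .
\end{equation}
We claim that $T(k,v,w)=0$ whenever $k$ is null and $v,w\perp k$. For
$d=4$ this is (\ref{frob}) itself. For $d=5$, every $v\perp k$ is
orthogonal to some null plane containing $k$. Hence $T(k,v,v)$,
$T(k,k,v)$ and $T(k,v,k)$ vanish, and $T(k,\cdot,\cdot)$ is a 2-form on
the three-dimensional space $k^\perp/k$. By (\ref{frob}), its dual vector
is orthogonal to every null vector of that space, so it is zero.

Let $u,v,w$ be real with $u\perp v,w$. Since $d\ge4$, there is a real
$u'\perp u,v,w$ with $|u'|=|u|$. Taking $k=u+iu'$ gives $T(u,v,w)=0$. In
particular, $T_{IJK}=0$ unless $I=J$ or $I=K$.

Denote the basis vectors by $n_I$. For distinct $J,K,L$, the relation
$T(n_J-n_L,n_J+n_L,n_K)=0$ reads $T_{JJK}=T_{LLK}$, with no sum. Call
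this number $y_K$. In the same way $T_{KJK}=z_J$ for all $K\ne J$.
Subtract $\delta_{IJ}y_K+\delta_{IK}z_J$ from $T$. Only the components
$T_{JJJ}$ remain, and the relations
$T(n_J\mp n_L,n_J\pm n_L,n_J\pm n_L)=0$ show that they vanish. Thus
$T_{IJK}=\delta_{IJ}y_K+\delta_{IK}z_J$, which means that
\begin{equation}\label{conn}
d\theta^a_I=-\omega^a{}_b\wedge\theta^b_I
\end{equation}
for some $GL(r)$ connection $\omega$.

Its curvature obeys ${\cal F}^a{}_b\wedge\theta^b_I=0$. Evaluating this
on the frame vectors $(bI),(cJ),(lK)$ with $I\ne J,K$ gives
${\cal F}=0$. We can therefore pass to a parallel frame, acting with the
same $GL(r)$ matrix on $\theta^a_I$ and on $\lambda^a$. In that frame
$\theta^a_I=dx^a_I$, and
\begin{equation}\label{flat}
D_\xi x^a_I=\la\xi,\gamma_I\lambda^a\ra,\qquad
G=h_{ab}\,dx^a_Idx^b_I,\qquad
\Omega=h_{ab}\la\lambda^a,\lambda^b\ra .
\end{equation}

We call such coordinates {\it flat}. They are unique up to translations
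and constant $GL(r)$ transformations. To see this, note that the Jacobian
between two flat charts preserves every
${\mathbb C}^r\otimes N_\xi^\perp$. Every null line is an $N_\xi$ or an
intersection of two of them. The transposed $d\times d$ blocks of the
Jacobian thus have all null vectors as eigenvectors, so they are scalars.
Then $dx'^a_I=U^a{}_b\,dx^b_I$, and $dU^a{}_b\wedge dx^b_I=0$ for all $I$
forces $dU=0$.

\paragraph{Constraints on the metric.}
We have $D_\xi\lambda^a=m^a\xi$, where $m^a$ is a $4\times4$ matrix
quadratic in the $\lambda$'s. The equation $D_\xi^2x=0$ gives
$\la\gamma_I\xi,m^a\xi\ra=0$. For generic $\xi$ the spinors $\gamma_I\xi$
span $\xi^\perp$, so $m^a\xi$ is proportional to $\xi$. Hence $m^a$ is a
scalar,
\begin{equation}\label{Dlambda}
D_\xi\lambda^a=\xi F^a .
\end{equation}
This is the transformation law of the linear multiplet, with a composite
auxiliary field $F^a$. The equation $D_\xi\Omega=0$ becomes
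\begin{equation}\label{DOmega}
\partial_{cI}h_{ab}\,\la\lambda^a,\lambda^b\ra\la\xi,\gamma_I\lambda^c\ra
+2h_{ac}F^a\la\xi,\lambda^c\ra=0 .
\end{equation}

Take $\eta,\eta'\in\xi^\perp$ with $\la\eta,\eta'\ra=1$, and substitute
$\lambda^a=\chi^a\eta+\chi'^a\eta'$ with odd $\chi,\chi'$. The second
term of (\ref{DOmega}) drops out. The $\chi\chi\chi'$ part of the first
gives
\[
\la\xi,\gamma_I\eta\ra\,\partial_{cI}h_{ab}\,\chi^a\chi'^b\chi^c=0 .
\]
The vectors $\la\xi,\gamma_I\eta\ra$ with $\la\xi,\eta\ra=0$ span
${\mathbb C}^d$. So $\partial_{cI}h_{ab}$ is totally symmetric in $abc$.
This is the first constraint in (\ref{constr}). It follows that
$\partial_{cI}\partial_{lJ}h_{ab}$ is totally symmetric in $abcl$, and
hence also symmetric in $IJ$.

We need one Fierz identity. For a single odd spinor,
\begin{equation}\label{fierz}
\la\lambda,\lambda\ra\,\gamma_I\lambda
=-\la\lambda,\gamma_I\lambda\ra\,\lambda .
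\end{equation}
It is immediate in a basis where $\gamma_I={\rm diag}(1,1,-1,-1)$ and
$\la\lambda,\lambda\ra=2(\lambda_1\lambda_2+\lambda_3\lambda_4)$. By
polarization, it also holds for $\lambda^a,\lambda^b,\lambda^c$ contracted
with a totally symmetric tensor. So (\ref{DOmega}) is solved by
\begin{equation}\label{F}
h_{ca}F^a=\tfrac12\,\partial_{cI}h_{ab}\,\la\lambda^a,\gamma_I\lambda^b\ra .
\end{equation}
This solution is unique. Indeed, suppose that $P_c\lambda^c=0$ with $P_c$
quadratic. Take the spinor component $j$ and multiply by
$\prod_{b\ne c}\lambda^b_j$. This shows that every monomial of $P_c$
contains a variable with spinor index $j$. A quadratic monomial cannot do
so for all four values of $j$.

Finally, $D_\xi^2\lambda^a=0$ requires $D_\xi F^a=0$. Apply $D_\xi$ to
(\ref{F}). The terms
$\partial_{cI}h_{ab}F^a\la\xi,\gamma_I\lambda^b\ra$ on the two sides
cancel, and we are left with
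\[
0=\partial_{cI}\partial_{lJ}h_{ab}\,
\la\lambda^a,\gamma_I\lambda^b\ra\la\xi,\gamma_J\lambda^l\ra
=-\partial_{cI}\partial_{lI}h_{ab}\,
\la\lambda^a,\lambda^b\ra\la\xi,\lambda^l\ra .
\]
In the last step we used (\ref{fierz}) and the symmetry in $IJ$. Since
$\la\lambda,\lambda\ra\lambda\ne0$, the second constraint in
(\ref{constr}) follows. The supercharges are
\begin{equation}\label{Qfinal}
Q^+_\xi=\la\xi,\gamma_I\lambda^a\ra\,p_{aI}
+\tfrac12\,h^{ac}\,\partial_{cI}h_{bl}\,
\la\lambda^b,\gamma_I\lambda^l\ra\,\pi_a(\xi),
\end{equation}
where $h^{ac}$ is the inverse matrix and $\pi_a(\xi)$ generates the shift
$\delta\lambda^a=\xi$. Together with $\Omega$ in (\ref{flat}), they
determine the model. This proves Theorem 1 in QM. The constraints
(\ref{constr}) are the ones obeyed by the metrics of the superfield
models of \cite{IS}.

\paragraph{Rotational invariance.}
We turn to Theorem 2. Shrink the asymptotic region to a convex truncated
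cone. By (ii), the adapted coframe can be taken as
$dA^a_I+O(\rho^{-\sigma})$, and then $\omega=O(\rho^{-1-\sigma})$. A
parallel frame therefore has a limit at infinity, independent of the
direction. Normalizing this limit to the identity, we get a flat chart
with
\begin{equation}\label{asym}
\partial x/\partial A=1+O(\rho^{-\sigma}),\qquad x=A+o(\rho),\qquad
h_{ab}\to\delta_{ab}.
\end{equation}
Its image contains a slightly smaller truncated cone.

A $Spin(d)$ transformation takes a flat chart to a rotated flat chart. By
the uniqueness of flat coordinates, its generator is
\[
L_{IJ}=x^a_I\partial_{aJ}-x^a_J\partial_{aI}
\]
plus a constant $gl(r)$ transformation and a translation. The generator
acts on $A$ as a pure rotation, so (\ref{asym}) excludes the $gl(r)$
part. The translations form a 1-cocycle of the semisimple algebra
$so(d)$. By Whitehead's lemma, they are removed by a shift of the origin
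of $x$. Invariance of the metric now says that $L_{IJ}h_{ab}=0$.

Let ${\cal E}=x^a_I\partial_{aI}$ be the dilatation operator. A direct
calculation gives
\[
\tfrac12L_{IJ}L_{IJ}=x^a_Ix^b_I\,\partial_{aJ}\partial_{bJ}
-x^a_Ix^b_J\,\partial_{aJ}\partial_{bI}-(d-1){\cal E}.
\]
Let this act on a component of $h$. The first term vanishes by
(\ref{constr}). In the second, the symmetry in $IJ$ found above lets us
replace $\partial_{aJ}\partial_{bI}$ by $\partial_{aI}\partial_{bJ}$, so
that it equals $-{\cal E}({\cal E}-1)$. Therefore
\begin{equation}\label{casimir}
0=\tfrac12L_{IJ}L_{IJ}\,h_{ab}=-{\cal E}({\cal E}+d-2)\,h_{ab}.
\end{equation}
This is the radial Laplace equation of rank one, now valid along every
ray at every rank. Together with (\ref{asym}), it gives
\begin{equation}\label{homog}
h_{ab}=\delta_{ab}+f_{ab}(x),\qquad f_{ab}(tx)=t^{2-d}f_{ab}(x).
\end{equation}
No expansion in $g$ has been used.

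\paragraph{Comparison with one loop.}
It remains to identify $f$. The charts $x$ and $A$ may differ already at
order $g^2$, so we compare curvatures. The leading term of the Riemann
tensor, of order $\rho^{-d}$, can be computed in the chart $x$ from
(\ref{homog}) or in the chart $A$ from (iii). By (\ref{asym}), the two
expressions agree as functions of their arguments. Hence the metric
perturbation $u_{ab}\delta_{IJ}$, with $u=h-h^{\rm 1\,loop}$, has
vanishing linearized curvature.

For distinct $I,J,K$, the component $R_{aI,cJ,lK,bI}$ of that curvature
is $\frac12\partial_{cJ}\partial_{lK}u_{ab}$. So
$\partial_{cJ}\partial_{lK}u=0$ for $J\ne K$, in every orthonormal frame
of ${\mathbb R}^d$. A rotation by $\pi/4$ gives
$\partial_{cJ}\partial_{lJ}u=\partial_{cK}\partial_{lK}u$, with no sum.
These two relations make all third derivatives of $u$ vanish. A
polynomial that is homogeneous of degree $2-d<0$ is zero, so $u=0$ in the
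cone.

The flat chart continues to a local diffeomorphism $x$ from the universal
cover $\tilde M$ to ${\mathbb R}^{dr}$. The matrix $h$ is harmonic in
$x$, and hence analytic. The singularities of (\ref{oneloop}) have
codimension $d\ge4$, so their preimage does not disconnect $\tilde M$.
Thus $h=h^{\rm 1\,loop}(x)$ on all of $\tilde M$. This proves Theorem 2
in QM.

\section{The $(1+1)$ Lagrangians.}

We first recall the geometry of a general $(4,4)$ model \cite{GHR}. It
has a metric $G$, a closed 3-form $H$, and connections
$\nabla^\pm=\nabla\pm\frac12G^{-1}H$. The supercharges are built from two
triples $\J^i_\pm$ of anticommuting, orthogonal, integrable complex
structures, with $\nabla^\pm\J^i_\pm=0$. For each triple,
$\J^1\J^2\J^3$ is a parallel involution. By (ii) it equals $-1$, so each
triple obeys the quaternion algebra. For a unit vector
$u\in{\mathbb R}^3$, the combination $\J(u)=u_i\J^i_+$ is also an
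integrable complex structure, and $H$ has no $(3,0)$ or $(0,3)$ part with
respect to it. The group $SU(2)_R$ rotates the two chiralities of
fermions by $\J_+$ and $\J_-$, and it is automatically a symmetry.

In the free theory the two triples commute. For $r\ge2$ their relative
position can be deformed, so the algebraic argument for (\ref{standard})
fails. We show instead that a commutator which decays at infinity must
vanish identically.

\paragraph{An equation for the commutator.}
Fix one structure $\tilde\J=\J^j_-$, and put $C^i=[\J^i_+,\tilde\J]$ and
$C(u)=u_iC^i$. We drop the argument $u$ for the moment. Since $\J^2=-1$,
$C$ anticommutes with $\J$. Hence
\begin{equation}\label{eqA}
(\nabla^+_ZC)\,\J+\J\,(\nabla^+_ZC)=0\qquad\hbox{for all }Z .
\end{equation}

Next let $X,Y,Z$ be of type $(0,1)$, so that $\J X=-iX$. From
$\nabla^+\J=0$ and $\nabla^-\tilde\J=0$ we obtain
\[
G\big((\nabla^+_ZC)X,Y\big)=2i\,G\big((\nabla^+_Z\tilde\J)X,Y\big)
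=2i\big[H(Z,\tilde\J X,Y)+H(Z,X,\tilde\J Y)\big].
\]
Because $H^{0,3}=0$, only the $(1,0)$ parts of $\tilde\J X$ and
$\tilde\J Y$ contribute. They are given by
$\frac12(1-i\J)\tilde\J X=-\frac i2CX$, and likewise for $Y$. Therefore
\begin{equation}\label{eqB}
G\big((\nabla^+_ZC)X,Y\big)=H(Z,CX,Y)+H(Z,X,CY).
\end{equation}
For a single pair of complex structures, this expresses the holomorphy of
Hitchin's Poisson tensor \cite{Hi}. We shall use it for several $u$ at
once.

\paragraph{The commutator vanishes.}
Choose four axes in ${\mathbb R}^3$, any three of them independent.
Impose (\ref{eqA}) and (\ref{eqB}) for the eight unit vectors along them.
This is a linear homogeneous system for the three tensors $C^i$, which we
collect into one vector $C$:
\begin{equation}\label{system}
a^\mu\partial_\mu C+b\,C=0 .
\end{equation}

We claim that $a^\mu q_\mu$ is injective for every nonzero {\it complex}
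covector $q$. Let $c^i$ be in its kernel, and put $c(u)=u_ic^i$. By
(\ref{eqA}), $c(u)$ exchanges $T^{0,1}(u)$ and $T^{1,0}(u)=T^{0,1}(-u)$.
By (\ref{eqB}), $c(u)$ then vanishes on $T^{0,1}(u)$, unless $q$ itself
vanishes on that space. For $u\ne u'$, the operator $\J(u)-\J(u')$ is
invertible, so $T^{0,1}(u)$ and $T^{0,1}(u')$ are complementary. Thus $q$
vanishes on at most one of these spaces. It follows that $c(u)=0$ for at
least three of the four axes, and so $c^i=0$.

The cokernel of the transposed matrix $a^\mu q_\mu$ is then a graded
module over the polynomials in $q$, supported at $q=0$. By Hilbert's
Nullstellensatz it vanishes in some degree $m$. In other words, after
differentiating (\ref{system}) $m-1$ times, we can solve for all
derivatives of order $m$:
\begin{equation}\label{prolong}
\partial^mC=\sum_{j<m}B_j\,\partial^jC .
\end{equation}
The same $m$ works at every point, because $a^\mu$ depends only on $G$
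and $\J^i_+$, and these are pointwise equivalent to the free ones.

Now go to the cone. The form $H$ is linear in the first derivatives of
$G$ and $\J^i_+$. So (ii) shows that $a^\mu$ is constant up to
$O(\rho^{-\sigma})$ and that $b=O(\rho^{-1-\sigma})$, with the
corresponding estimates for derivatives. Hence
$B_j=O(\rho^{j-m-\sigma})$. Along a fixed ray, put
\[
\nu(R)=\sup_{\rho\ge R}\ \sum_{j<m}\rho^{\,j+\sigma}|\partial^jC| .
\]
This is finite by (ii), since $C$ vanishes in the free theory.
Eq.~(\ref{prolong}) gives
$|\partial^mC|\le{\rm const}\cdot\nu(R)\,\rho^{-m-2\sigma}$ for
$\rho\ge R$. Integrating inwards from infinity, we get
$|\partial^jC|\le{\rm const}\cdot\nu(R)\,\rho^{-j-2\sigma}$ for all
$j<m$. Therefore
\[
\nu(R)\le{\rm const}\cdot R^{-\sigma}\,\nu(R),
\]
with a constant independent of $R$, and $\nu(R)=0$ for large $R$.

Along any path in $M$, Eq.~(\ref{prolong}) is a linear system of ordinary
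differential equations for $C$ and its first $m-1$ derivatives. These
vanish at one point, and $M$ is connected. We conclude that
\begin{equation}\label{commute}
[\J^i_+,\J^j_-]=0\qquad\hbox{everywhere on }M .
\end{equation}

\paragraph{The result.}
By (\ref{commute}), each tangent space is a module over
${\mathbb H}\otimes{\mathbb H}={\rm Mat}_4({\mathbb R})$. It is therefore
an orthogonal sum of $r$ copies of ${\mathbb R}^4$, on which $\J_\pm$ act
as in the free theory.

Restrict the model to fields that do not depend on the spatial
coordinate. We obtain a QM model with the algebra (\ref{algebra}). Its
symbol involves only $G$ and $\J^i_\pm$, so it is the free symbol
(\ref{standard}) with $I=1,\dots,4$. The remainder of Section 2 applies
with $d=4$. It gives flat coordinates and the constraints (\ref{constr}).
Under assumption (iii), it also gives $h=h^{\rm 1\,loop}$.

Nothing is lost in this restriction. The $\J^i_\pm$ are constant in flat
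coordinates, and $H$ is fixed by the Hermitian form $\varpi$ of any one
of them: $H=\pm\,d\varpi(\J\cdot,\J\cdot,\J\cdot)$. The total symmetry of
$\partial_{cL}h_{ab}$ reduces this expression to its rank one form,
\begin{equation}\label{torsion}
H_{aI,bJ,cK}=\pm\,\epsilon_{IJKL}\,\partial_{cL}h_{ab},
\end{equation}
where the sign is a choice of orientation. The data $(G,H,\J_\pm)$
determine the $(1+1)$ Lagrangian. This completes the proof of Theorems 1
and 2.

\section{Discussion}

The rank one superfield actions of \cite{Sm}, summed over roots and
weights, realize the metric (\ref{oneloop}). By Theorem 1, a model is
determined by its matrix $h_{ab}$. These actions are therefore the exact
two-derivative effective Lagrangians, including the fermion terms and the
torsion. In particular, no term coupling different roots is generated at
any order.

At higher rank the symmetries alone do not give the sum over roots. Any
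superposition of the matrices $n_an_b/|n_cx^c|^{d-2}$, over directions
$n\in{\mathbb R}^r$, is rotationally invariant and satisfies
(\ref{constr}). What the symmetries fix is the degree of homogeneity in
(\ref{homog}), and the one-loop calculation does the rest. Hypermultiplet
masses can be included by the usual background field argument. One gauges
a flavour torus, applies Theorem 2 to the larger group, and lets the new
couplings tend to zero. This replaces $\beta(x)$ by $\beta(x)+m_\beta$ in
the denominators of (\ref{oneloop}).

In three dimensions, the one-loop metric of pure $SU(2)$ theory loses
positivity at a finite distance, and instantons replace it by the
complete Atiyah--Hitchin metric \cite{SW}. Refs.~\cite{DE,DS} suggested
that a change of variables might cure the same defect in lower
dimensions. Theorem 2 shows that {\it for pure SYM theory with any
non-Abelian group, no model satisfying (i)--(iii) has a complete metric.}

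To see this, note that $h^{\rm 1\,loop}$ has a negative eigenvalue near a
generic point of a subspace $\alpha(x)=0$. Join such a point to the
asymptotic cone by a straight segment that avoids the singularities.
Follow the segment inwards, up to the first point where $h^{\rm 1\,loop}$
degenerates. This part has finite length. If $M$ were complete, it would
lift to $\tilde M$ together with its endpoint, and $G$ would be
degenerate there. A smooth dual description must thus give up one of our
assumptions, for instance manifest $Spin(d)$ symmetry, as anticipated in
\cite{DE}.

We have taken the existence of an effective Lagrangian with the
properties (i)--(iii) as the physical input, and have not derived it from
the microscopic Hamiltonian. Our results do not concern higher derivative
terms. For a compactification torus of finite size, $Spin(d)$ is broken
and Theorem 2 does not apply. It would be interesting to see how the
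four-dimensional instanton corrections fit into the constraints
(\ref{constr}) in that case.

\end{document}
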